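\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{Non-closedness of the pseudoholomorphic disc locus in dimension six
and application to points of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{corol}{Corollary}
\newenvironment{demo}{\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\maketitle
\begin{center}{\bf Abstract.}\end{center}
We construct a pseudoconvex hypersurface in a real analytic almost complex
manifold of real dimension six whose pseudoholomorphic disc locus is not
closed. This settles a question of Mazzilli in the last open dimension.
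The construction also gives a point of infinite regular type through which
no disc of the hypersurface passes and, from dimension eight on, a disc
locus which is not subanalytic.

\section{Introduction}
\noindent{\it 1.1 Pseudoholomorphic discs - }
Let $J$ be a real analytic almost complex structure on a real analytic
manifold of dimension $2n$. We write $\zeta=\xi+i\eta$ for the variable of
$\CC$. A {\it disc centred at $p$} is a germ at $0\in\CC$ of a smooth map
$u$ such that $u(0)=p$ and
\begin{equation}\label{disc}
u_\eta=J(u)\,u_\xi .
\end{equation}
It is {\it immersed} if $u_\xi(0)\neq0$. In general, discs may be ramified.
A {\it formal disc} centred at $p$ is, in local coordinates, a formal power
series in $(\xi,\eta)$ with constant term $p$ which solves (\ref{disc}).

By a {\it hypersurface} we mean a set $M$ given locally by $\rho=0$, where
$\rho$ is real analytic and $d\rho\neq0$. A disc or a formal disc $u$
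{\it lies in $M$} if $\rho\circ u=0$.

\medskip
\noindent{\it 1.2 The Levi form - }
Put $d^c\rho=-d\rho\circ J$. The {\it Levi form} of $\rho$ is
${\cal L}_\rho(v)=dd^c\rho(v,Jv)$. The function $\rho$ is
{\it plurisubharmonic} if ${\cal L}_\rho\geq0$. The hypersurface $M$,
viewed as the boundary of $\{\rho<0\}$, is {\it pseudoconvex} if
${\cal L}_\rho\geq0$ on $TM\cap J(TM)$. For a disc or a formal disc $u$ we
have $u^*d^c\rho=d^c(\rho\circ u)$, and therefore
\begin{equation}\label{laplace}
\Delta(\rho\circ u)={\cal L}_\rho(u_\xi).
\end{equation}

\medskip
\noindent{\it 1.3 Points of infinite type - }
A point $p\in M$ is of {\it infinite regular type} if, for every $N$, there
is an immersed disc $u$ centred at $p$ with $\rho\circ u=O(|\zeta|^N)$.
When $J$ is integrable, such a point lies on a germ of complex curve
contained in $M$; see \cite[\S3.3.3, Theorem 4]{dangelo}.

\medskip
\noindent{\it 1.4 The disc locus - }
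\begin{defin}\rm
The {\it disc locus} ${\cal D}(M)$ is the set of centres of the nonconstant
discs which lie in $M$.
\end{defin}
For an integrable structure, Diederich and Mazzilli \cite{dm} proved that
${\cal D}(M)$ is closed in $M$. Adamus, Randriambololona and Shafikov
\cite{ars} gave another proof and showed that it is semianalytic.

Mazzilli asked in \cite[\S3, question (2)]{mazzilli1} whether
${\cal D}(M)$ is still closed when $J$ is not integrable. He proved in
\cite{mazzilli2} that it is so in real dimension four. The existence of
discs in dimension six was studied by Alexandre and Mazzilli \cite{am}.
Recently, Bonneau and Mazzilli \cite{bm} found a counterexample in real
dimension eight. Their hypersurface contains no $J$-invariant submanifold
of real dimension greater than two, and is not claimed to be pseudoconvex.
They lift the trajectories of a vector field of $\CC^3$ without separatrix,
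due to G\'omez-Mont and Luengo \cite{gl}. As they explain in
\cite[Remark 5.3]{bm}, the Camacho--Sad theorem \cite{cs} forbids the same
construction in dimension six, and that dimension is left undecided.
Our main theorem decides it.

\medskip
\noindent{\bf Main theorem}
{\it Let $n\geq3$. There exist a real analytic almost complex structure $J$
on $\RR^{2n}$ and a real algebraic hypersurface $M=\{\rho=0\}$ through the
origin, which is a hyperplane if $n=3$, with the following properties.
\begin{enumerate}
\item The function $\rho$ is plurisubharmonic on $\RR^{2n}$, so $M$ is
pseudoconvex. Moreover, $M$ contains no germ of $J$-invariant submanifold
of real dimension greater than two.
\item There is a real line $L\subset M$ through $0$ such that every point
of $L\setminus\{0\}$ is the centre of an immersed disc lying in $M$.
\item Every disc centred at $0$ and lying in $M$ is constant.
\end{enumerate}
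In addition, $J$ can be chosen to satisfy either one of the following
conditions:
\begin{enumerate}
\item[(a)] every formal disc centred at $0$ and lying in $M$ is constant;
\item[(b)] the origin is a point of infinite regular type of $M$.
\end{enumerate}}

Case (b) shows that the result recalled in 1.3 fails without integrability.
Combining the theorem with \cite{mazzilli2}, and noting that
${\cal D}(M)$ is empty for $n=1$, we obtain:

\begin{corol}
The disc locus is closed for all real analytic pairs $(M,J)$ in real
dimension $2n$ if and only if $n\leq2$. The same is true if only
pseudoconvex hypersurfaces are considered.
\end{corol}

With one more complex variable, semianalyticity fails as well.

\medskip
\noindent{\bf Theorem 2}
{\it Let $n\geq4$. There exist a real analytic almost complex structure $J$
on $\RR^{2n}$ and a real algebraic hypersurface $M$ with property 1 above,
such that ${\cal D}(M)$ meets a real coordinate axis exactly in
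$\QQ\,\cap\,]1/3,1/2[$. In particular, ${\cal D}(M)$ is neither locally
closed nor subanalytic.}

\medskip
From \cite{bm} we take the lifted structures of section 2, the use of
polarization, and the plan of reducing the problem to a differential
equation with no solution through a given point. There are two new steps.
First, we replace the vector field by an implicit equation
$G(x,w',w)=0$, whose solutions lift to a singular subset $E$ of $M$. They
are curves on a singular complex surface, where the Camacho--Sad theorem
need not hold (see \cite{camacho,gl}). Second, we rotate the complex
structure outside $E$. This makes $M$ strictly pseudoconvex there and
removes all the other discs.

\section{The equation of the discs}
{\it 2.1 Lifted structures - }
Put $k=n-3$ and identify $\RR^{2n}$ with
$\CC^2\times\RR\times\RR\times\CC^k$, with coordinates $(z,t,s,\tau)$ and
$z=(x,y)$. Thus $x$ and $y$ are complex variables. In dimension six the
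variable $\tau$ is absent. Set
$$\theta=dt-\Re(y\,dx),\qquad \rho=s+|\Im\tau|^2,\qquad M=\{\rho=0\}.$$
This hypersurface is the same in all our examples. The form
$$\omega\big((a,b),(a',b')\big)=\Re(ba'-ab')$$
is a real symplectic form on $\CC^2$, and
$d\theta(v,v')=-\omega(dz(v),dz(v'))$.

Let $j$ be a real analytic map from $\RR^{2n}$ to the real endomorphisms of
$\CC^2$, with $j^2=-{\rm Id}$. The forms $dz,\theta,ds,d\tau$ trivialize
the tangent bundle. Hence the formulas
\begin{equation}\label{lifted}
dz\circ J=j\circ dz,\qquad \theta\circ J=-ds,\qquad ds\circ J=\theta,\qquad
d\tau\circ J=i\,d\tau
\end{equation}
define a real analytic almost complex structure, which we call the
{\it lift} of $j$. When $j$ is multiplication by $i$, this is the
construction of \cite[\S2]{bm}. In general it has the form of the
cylindrical structures on a symplectization, for which the computation of
$dd^cs$ below is standard (compare \cite{hofer}).

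\begin{lemme}\label{levi}
For the lift of $j$ we have
$${\cal L}_\rho(v)=\omega\big(dz(v),j\,dz(v)\big)+2|d\tau(v)|^2 .$$
If $\omega(e,je)\geq0$ everywhere and for all $e\in\CC^2$, then property 1
of the main theorem holds.
\end{lemme}
\begin{demo}
By (\ref{lifted}), $d^cs=-\theta$. So $dd^cs=-d\theta$, which gives the
first term. The map $\tau$ is holomorphic for $J$, so the Levi form of
$|\Im\tau|^2$ is the pull-back of its usual Levi form on $\CC^k$. This
gives the second term.

Assume that $\omega(e,je)\geq0$. Then $\rho$ is plurisubharmonic. Let
$Y\subset M$ be a $J$-invariant submanifold. The forms $d\rho$ and
$d^c\rho$ restrict to zero on $Y$, and hence so does $dd^c\rho$. Thus
${\cal L}_\rho=0$ on $TY$, which forces $d\tau=0$ on $TY$. It follows that
$ds$ and $\theta=ds\circ J$ vanish on $TY$, and then that $d\theta$
restricts to zero on $Y$. So $dz$ maps each tangent space of $Y$
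injectively onto an $\omega$-isotropic subspace of $\CC^2$. Therefore
$\dim_\RR Y\leq2$.
\end{demo}

\noindent{\it 2.2 Discs and Legendrian curves - }
For the lift of $j$ and $u=(z,t,s,\tau)$, equation (\ref{disc}) reads
\begin{equation}\label{system}
z_\eta=j(u)\,z_\xi,\qquad \tau_\eta=i\tau_\xi,\qquad
u^*\theta=s_\eta\,d\xi-s_\xi\,d\eta .
\end{equation}
A {\it formal Legendrian curve} is a triple
$c=(x,y,w)\in\CC[[\zeta]]^3$ such that
$$w'=y\,x'.$$
It is a {\it Legendrian curve} if the three series converge. Its centre is
$c(0)$. Given $c$ and a constant $\tau\in\CC^k$, we put
$$u_{c,\tau}=\big(x,\ y,\ \Re w,\ -|\Im\tau|^2,\ \tau\big).$$
If $c(0)=0$, then $u_{c,\tau}$ is centred at the point
$$p_\tau=(0,\ 0,\ 0,\ -|\Im\tau|^2,\ \tau)\in M .$$

\section{The flat case}
Let $I$ be multiplication by $i$ on $\CC^2$ and let $J_0$ be its lift.
Since $\omega(e,Ie)=0$, the Levi form of $s$ for $J_0$ vanishes
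identically.

\begin{lemme}\label{flat}
The $J_0$-discs lying in $M$ are exactly the maps $u_{c,\tau}$, where $c$
is a Legendrian curve. Those centred at $p_\tau$ are obtained with
$c(0)=0$. The same holds for formal discs and formal Legendrian curves.
\end{lemme}
\begin{demo}
The map $u_{c,\tau}$ lies in $M$ and satisfies (\ref{system}), because
$u_{c,\tau}^*\theta=\Re(dw-y\,dx)=0$. Conversely, let $u$ be a disc or a
formal disc lying in $M$. By (\ref{laplace}) and lemma \ref{levi},
$\tau_\xi=0$. So $\tau$ is constant, and so is $s=-|\Im\tau|^2$. By
(\ref{system}), $z=(x,y)$ is a power series in $\zeta$ alone, convergent if
$u$ is a disc, and $dt=\Re(y\,dx)$. We take
$w=t(0)+\int_0^\zeta y\,dx$.
\end{demo}

We now select some of these discs by a real algebraic equation. We call a
complex polynomial $G$ {\it admissible} if, up to a nonzero constant
factor,
$$G(x,y,w,\tau)=w^d+a_1(x,y,\tau)w^{d-1}+\dots+a_d(x,y,\tau),$$
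where $d\geq1$ and $a_l(0,0,\tau)=0$ for all $l$ and $\tau$. The constant
factor plays no role, and we take it equal to one until the end of
proposition \ref{polar}.

For $a,b\in\CC^d$, let $w_1,\dots,w_d$ and
$\widetilde w_1,\dots,\widetilde w_d$ be the roots of the monic polynomials
of degree $d$ with coefficients $a$ and $b$. By the theorem on symmetric
functions,
$${\cal R}(T,a,b)=\prod_{l,m=1}^d\,(T-w_l-\widetilde w_m)$$
is a polynomial in $(T,a,b)$ with integer coefficients. It is unchanged
when $a$ and $b$ are exchanged. Hence, with $a=(a_1,\dots,a_d)$,
\begin{equation}\label{defR}
R(z,t,\tau)={\cal R}\big(2t,\ a(z,\tau),\ \overline{a(z,\tau)}\big)
\end{equation}
is a real valued polynomial on $\RR^{2n}$. The set $E$ of the introduction
is $M\cap\{R=0\}$.

\begin{prop}\label{polar}
Let $G$ be admissible, let $c$ be a formal Legendrian curve and let
$\tau\in\CC^k$. If $G(c,\tau)=0$, then $R\circ u_{c,\tau}=0$. The converse
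holds when $c(0)=0$.
\end{prop}
\begin{demo}
Write $A(\zeta)=a(x(\zeta),y(\zeta),\tau)$. As a series in $\zeta$ and
$\bar\zeta$,
\begin{equation}\label{pol}
R\circ u_{c,\tau}={\cal R}\big(w+\bar w,\ A,\ \bar A\big).
\end{equation}
Suppose that $G(c,\tau)=0$. Then $w$ and $\bar w$ are roots of the monic
polynomials with coefficients $A$ and $\bar A$. Compute the product which
defines $\cal R$ in an algebraic closure of the fraction field of
$\CC[[\zeta,\bar\zeta]]$. One of its factors is zero, so (\ref{pol})
vanishes.

Suppose now that $c(0)=0$. Then $w(0)=0$ and $A(0)=0$. So the sum of the
terms of (\ref{pol}) which do not contain $\bar\zeta$ is
$${\cal R}(w,A,0)=G(c,\tau)^d .$$
If (\ref{pol}) vanishes, it follows that $G(c,\tau)=0$.
\end{demo}

Put $P=(xy-2w)(xy-3w)$. We shall use three admissible polynomials:
\begin{eqnarray*}
G_1&=&y^4+P+x^6,\\
G_2&=&y^4+P-x^3w+x^7,\\
G_3&=&y^6+P\cdot(w-\tau_1xy)+x^9 .
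\end{eqnarray*}
The last one requires $k\geq1$, and $\tau_1$ is the first coordinate of
$\tau$. We study them by the classical Newton polygon method for
differential equations \cite{fine,cano}. The factors of $P$ are chosen so
that $P$ loses its leading term at the two slopes where a cancellation with
a neighbouring monomial could occur.

\begin{prop}\label{ode}
Consider the nonconstant formal Legendrian curves $c$ with $c(0)=0$.
\begin{enumerate}
\item None of them satisfies $G_1(c)=0$.
\item One of them, with $x=\zeta$, satisfies $G_2(c)=0$. No convergent one
does.
\item If one of them satisfies $G_3(c,\tau)=0$, then
$\tau_1\in\QQ\,\cap\,]1/3,1/2[$. Conversely, for each such $\tau_1$, a
convergent one satisfies this equation.
\end{enumerate}
\end{prop}
\begin{demo}
If $x=0$ or $y=0$, then $w=0$, and each $G_l(c)$ is a power of the
remaining coordinate, which is not zero. So we may assume that $x\neq0$ and
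$y\neq0$. Let $\ord$ denote the order of vanishing at $\zeta=0$ and put
$$p=\ord x,\qquad q=\ord x+\ord y,\qquad \mu=q/p>1 .$$
From $w'=yx'$ we get $\ord w=q$ and
\begin{equation}\label{euler}
xy=\mu w+O(\zeta^{q+1}).
\end{equation}
Write $\nu(f)=(\ord f)/p$. Then $\nu(x)=1$, $\nu(y)=\mu-1$ and
$\nu(w)=\mu$. By (\ref{euler}),
\begin{equation}\label{orderP}
\nu(P)=2\mu\ \mbox{ if }\mu\notin\{2,3\},\qquad
\nu(P)>2\mu\ \mbox{ if }\mu\in\{2,3\}.
\end{equation}
We say that a term of a sum is {\it dominant} if its order is strictly
smaller than the orders of all the other terms. A sum with a dominant term
is not zero.

\smallskip
\noindent{\it The equation $G_1=0$.}
We have $\nu(y^4)=4\mu-4$ and $\nu(x^6)=6$. By (\ref{orderP}), the term
$y^4$ is dominant if $\mu\leq2$, the term $P$ is dominant if $2<\mu<3$, and
the term $x^6$ is dominant if $\mu\geq3$. This proves the first assertion.

\smallskip
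\noindent{\it The equation $G_2=0$.}
Here $\nu(x^3w)=3+\mu$ and $\nu(x^7)=7$. The dominant term is $y^4$ if
$\mu\leq2$, it is $P$ if $2<\mu<3$, it is $-x^3w$ if $3\leq\mu<4$, and it
is $x^7$ if $\mu>4$. So a solution has $\mu=4$.

After a change of parameter, which is convergent if $c$ is, we may assume
that $x=\zeta^p$. Let $D=p^{-1}\zeta\,d/d\zeta$, so that $xy=Dw$. The
equation becomes $w=\Psi(w)$, where
$$\Psi(w)=x^4+x^{-3}(Dw-2w)(Dw-3w)+x^{-7}(Dw)^4 .$$
The map $\Psi$ sends $\zeta^{4p}\CC[[\zeta]]$ into itself, and on this
space
$$\ord\big(\Psi(w)-\Psi(\widetilde w)\big)\geq\ord(w-\widetilde w)+p .$$
It therefore has exactly one fixed point there. For $p=1$, denote it by
$\widehat w(\zeta)=\sum_{m\geq4}\gamma_m\zeta^m$. For any $p$, the fixed
point is then $\widehat w(\zeta^p)$. In particular,
$(\zeta,\widehat w',\widehat w)$ is a formal solution, and it remains to
show that $\widehat w$ diverges.

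We have $\gamma_4=1$ and, for $m\geq5$,
$$\gamma_m=\sum_{l_1+l_2=m+3}(l_1-2)(l_2-3)\gamma_{l_1}\gamma_{l_2}
+\sum_{l_1+\dots+l_4=m+7}\ \prod_{r=1}^4 l_r\gamma_{l_r}.$$
All the indices $l_r$ are at least $4$, and hence less than $m$. By
induction, all the $\gamma_m$ are nonnegative. Keeping only the term
$(l_1,l_2)=(m-1,4)$, we find $\gamma_m\geq(m-3)\gamma_{m-1}$. So
$\gamma_m\geq(m-3)!$, which proves the second assertion.

\smallskip
\noindent{\it The equation $G_3=0$.}
We have $\nu(y^6)=6\mu-6$ and $\nu(x^9)=9$. By (\ref{euler}), the middle
term has $\nu\geq3\mu$, with strict inequality exactly when
$\mu\in\{2,3\}$ or $\tau_1\mu=1$. So $y^6$ is dominant if $\mu\leq2$, and
$x^9$ is dominant if $\mu\geq3$. If $2<\mu<3$, the middle term is dominant
unless $\tau_1=1/\mu$. Since $\mu$ is rational, the condition on $\tau_1$
is necessary.

Conversely, let $\tau_1=p/q$, where $p,q$ are positive integers with
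$2p<q<3p$, and put $\mu=q/p$. For a holomorphic germ $\varphi$, set
$\chi=\zeta\varphi'/p$ and
$$x=\zeta^p,\qquad y=\zeta^{q-p}(\mu\varphi+\chi),\qquad
w=\zeta^q\varphi .$$
This is a nonconstant Legendrian curve $c$ with centre $0$. We have
$G_3(c,\tau)=\zeta^{3q}F(\zeta,\varphi,\chi)$, where
\begin{eqnarray*}
F(\zeta,\varphi,\chi)&=&\zeta^{3q-6p}(\mu\varphi+\chi)^6+\zeta^{9p-3q}\\
&&-\ \tau_1\chi\,\big((\mu-2)\varphi+\chi\big)\big((\mu-3)\varphi+\chi\big).
\end{eqnarray*}
Both exponents of $\zeta$ are positive. Regarding $F$ as a polynomial in
three independent variables, we get
$$F(0,\varphi,0)=0,\qquad
\frac{\partial F}{\partial\chi}(0,1,0)=-\tau_1(\mu-2)(\mu-3)\neq0 .$$
By the implicit function theorem, the equation $F=0$ is equivalent near
$(0,1,0)$ to $\chi=\zeta h(\zeta,\varphi)$, with $h$ holomorphic. It is
enough to take for $\varphi$ the holomorphic solution of the Cauchy problem
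$\varphi'=p\,h(\zeta,\varphi)$, $\varphi(0)=1$.
\end{demo}

The first two equations do have convergent solutions centred arbitrarily
close to the origin.

\begin{lemme}\label{near}
Let $G=G_1$ or $G=G_2$, and let $r\in\RR\setminus\{0\}$. There is a
Legendrian curve $c$ with $x=\zeta$, $G(c)=0$ and
$c(0)=(0,\,r,\,ir^2/\sqrt6)$.
\end{lemme}
\begin{demo}
For $x=0$ we have $G=y^4+6w^2$ and $\partial G/\partial y=4y^3$. So, at the
given point, $G=0$ and $\partial G/\partial y\neq0$. Near this point the
surface $\{G=0\}$ is a holomorphic graph $y=h(x,w)$. Solve
$w'=h(\zeta,w)$ with $w(0)=ir^2/\sqrt6$, and take $c=(\zeta,w',w)$.
\end{demo}

\section{The pseudoconvex case}
Fix an admissible polynomial $G$ and let $R$ be given by (\ref{defR}).
Define a real endomorphism of $\CC^2$ by
$$K(a,b)=(\bar b,-\bar a).$$
It satisfies the quaternionic relations $K^2=-{\rm Id}$ and $IK=-KI$, and
$$\omega(e,Ke)=|e|^2\qquad\mbox{for all } e\in\CC^2 .$$
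Put
$$j=\frac{1-R^4}{1+R^4}\,I+\frac{2R^2}{1+R^4}\,K .$$
The squares of the two coefficients add up to one, so $j^2=-{\rm Id}$. Let
$J_G$ be the lift of $j$. Its coefficients are rational functions without
poles on $\RR^{2n}$. By lemma \ref{levi}, the Levi form for $J_G$ is
\begin{equation}\label{leviG}
{\cal L}_\rho(v)=\frac{2R^2}{1+R^4}\,|dz(v)|^2+2|d\tau(v)|^2 ,
\end{equation}
and the pair $(M,J_G)$ has property 1 of the main theorem.

\begin{prop}\label{confine}
The nonconstant $J_G$-discs lying in $M$ are exactly the nonconstant
$J_0$-discs $u$ lying in $M$ such that $R\circ u=0$. The same holds for
formal discs.
\end{prop}
\begin{demo}
If $R\circ u=0$, then $j(u)=I$, and the system (\ref{system}) is the same
for $J_G$ and for $J_0$. So we only have to prove that $R\circ u=0$ for
every nonconstant $J_G$-disc or formal $J_G$-disc $u$ lying in $M$.

By (\ref{laplace}) and (\ref{leviG}),
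$$|R(u)\,z_\xi|^2+|\tau_\xi|^2+|R(u)^2\,\tau_\xi|^2=0 .$$
The left side is a sum of squares of real functions, or of real formal
series. So each term vanishes; for formal series, this is seen on the
homogeneous part of lowest degree. Thus
\begin{equation}\label{product}
R(u)\,z_\xi=0,\qquad \tau_\xi=0 .
\end{equation}
As before, $\tau$ and $s$ are constant, and (\ref{system}) gives
$dt=\Re(y\,dx)$. Moreover,
$$j-I=\frac{2R^2}{1+R^4}\,(K-R^2I),$$
so (\ref{product}) implies that $z_\eta=j(u)z_\xi=Iz_\xi$. If $u$ is a
smooth disc, it follows that $z$ is holomorphic and that $u$ is real
analytic. In both cases we may therefore read (\ref{product}) in the ring
of formal power series, which is an integral domain. If $z_\xi=0$, then $z$
and $t$ are constant, and so is $u$. Hence $R(u)=0$.
\end{demo}

Lemma \ref{flat} and propositions \ref{polar} and \ref{confine} give the
following description.

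\begin{corol}\label{dictionary}
Let $G$ be admissible and let $\tau\in\CC^k$.
\begin{enumerate}
\item If $c$ is a Legendrian curve with $G(c,\tau)=0$, then $u_{c,\tau}$ is
a $J_G$-disc lying in $M$.
\item Every nonconstant $J_G$-disc centred at $p_\tau$ and lying in $M$ is
of this form, with $c$ nonconstant and $c(0)=0$.
\end{enumerate}
Both statements also hold for formal curves and formal discs.
\end{corol}

\noindent{\it Proof of the main theorem. }
Take $J=J_G$, with $G=G_1$ in case (a) and $G=G_2$ in case (b). Property 1
has been proved above. Let
$$L=\{x=0,\ y\in\RR,\ t=s=0,\ \tau=0\}\subset M .$$
For $r\in\RR\setminus\{0\}$, let $c$ be the curve of lemma \ref{near}. By
corollary \ref{dictionary}, $u_{c,0}$ is a disc lying in $M$. It is
immersed because $x=\zeta$. Since $\Re w(0)=0$, its centre is the point
$y=r$ of $L$. This is property 2.

By corollary \ref{dictionary}, a nonconstant disc centred at $0=p_0$ and
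lying in $M$ would come from a nonconstant Legendrian curve $c$ with
$c(0)=0$ and $G(c)=0$. Proposition \ref{ode} excludes this for both $G_1$
and $G_2$, which gives property 3. For $G_1$ it also excludes formal
curves, which gives (a).

Now let $G=G_2$. The formal solution $(\zeta,\widehat w',\widehat w)$ gives
a formal disc $\widehat u$ centred at $0$ and lying in $M$, with
$\widehat u_\xi(0)\neq0$. Fix $N\geq1$. By the Cauchy--Kovalevskaya
theorem, equation (\ref{disc}) has a real analytic solution $u$ near $0$
such that $u(\xi,0)$ is the Taylor polynomial of degree $N$ of
$\widehat u(\xi,0)$. The equation expresses all the derivatives of order at
most $N$ at $0$ in terms of the $\xi$-derivatives of order at most $N$. So
$u$ and $\widehat u$ have the same $N$-jet. Hence $u$ is an immersed disc
centred at $0$ with $\rho\circ u=O(|\zeta|^{N+1})$. This proves (b).
\hfill$\Box$

\medskip
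\noindent{\it Proof of theorem 2. }
Here $k\geq1$, and we take $J=J_{G_3}$, for which property 1 holds. The
points $p_\tau$ with $\tau=(\tau_1,0,\dots,0)$ and $\tau_1\in\RR$ form a
real coordinate axis contained in $M$. By corollary \ref{dictionary} and
proposition \ref{ode}, such a point belongs to ${\cal D}(M)$ if and only if
$\tau_1\in\QQ\,\cap\,]1/3,1/2[$. This subset of the line is not locally
closed. It is not subanalytic either, since a subanalytic subset of a line
is a locally finite union of points and intervals. Both properties are
preserved by intersection with a line, so ${\cal D}(M)$ has neither.
\hfill$\Box$

\end{document}
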